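\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Dcat}{\mathfrak{D}}
\newcommand{\Pcat}{\mathfrak{P}}
\newcommand{\Bcat}{\mathfrak{B}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sS}{\mathtt{S}}
\newcommand{\sD}{\mathtt{D}}
\newcommand{\sZ}{\mathtt{Z}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kar}{Kar}
\DeclareMathOperator{\tr}{tr}

\tikzset{D/.style={very thick,cyan}}
\newcommand{\dgm}[1]{\begin{tikzpicture}[baseline=-0.5ex,line cap=round]#1\end{tikzpicture}}

\newtheorem{theo}{Theorem}[section]
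\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}
\setenumerate[1]{label=(\alph*)}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Basis Theorem for the Temperley--Lieb Tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of Savage's basis theorem for the diagrammatic 2-category of induction and restriction on Temperley--Lieb modules.  We colour the regions of string diagrams by nodes of the branching graph.  One induction, starting from a spanning tree, shows that two coloured diagrams with the same boundary differ by an invertible scalar.  A state sum shows that coloured diagrams with different boundaries are linearly independent.  Hence any choice of one coloured diagram for each boundary is a basis, and Savage's basis is one such choice.  The proof needs neither a reduction algorithm for diagrams nor any representation theory, and it works over every commutative ring in which the positive quantum integers are invertible.  As an application, we construct the functor to Temperley--Lieb bimodules and show that it is locally full and faithful.
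\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%=====================
\section{Introduction}
%=====================

The Temperley--Lieb algebras $\TL_n$ arose in statistical mechanics \cite{TL71} and in the theory of subfactors \cite{Jon83}.  Adding a strand embeds each of them in the next, and one would like to know all natural transformations between composites of the resulting induction and restriction functors.  For the symmetric groups, Khovanov's Heisenberg category \cite{Kho14} expresses such transformations by planar diagrams.  Harper and Samuelson \cite{HS25}, continuing work of Quinn, built a counterpart for the Temperley--Lieb tower at a generic parameter and obtained partial results on its morphism spaces.

A complete answer was found by Savage \cite{Sav26}.  He presented a 2-category $\Dcat$ with thin strands for induction and restriction, and thick strands for the summands of their squares determined by the cup-cap idempotent.  His main theorem \cite[Th.~6.19]{Sav26} says that each 2-morphism space $\Dcat(f,g)$ has a basis $\bB(f,g)$ of explicit diagrams, indexed by lattice paths called bridges.  He deduced that his \emph{incarnation functor}, from $\Dcat$ to Temperley--Lieb bimodules, is locally full and faithful.  Our aim is to give a much shorter proof of these results.

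In Section~\ref{sec:cat}, we recall the presentation of $\Dcat$ and write every diagram as a sum of \emph{coloured diagrams}.  The colours are the nodes of a graph $\Gamma$, which is the branching graph of the tower with extra edges for the thick strands.  The boundary of a coloured diagram is a pair of walks in $\Gamma$ with common endpoints, which is the same thing as a bridge.  In Section~\ref{sec:path}, we give each coloured diagram an invertible weight and check that summing over colourings respects the relations of $\Dcat$.  This settles linear independence.

The central step is Proposition~\ref{coherence}: two coloured diagrams with the same boundary differ by a unit of the ground ring.  The graph $\Gamma$ is obtained from a spanning tree by attaching triangles one at a time, each bringing exactly one new edge.  Following this process, we choose, for every walk from the root, an isomorphism to the walk in the tree with the same endpoint.  With these choices every coloured generator becomes an invertible scalar, and therefore so does every coloured diagram.  We obtain the basis theorem in a stronger form (Theorem~\ref{basis}): \emph{any} family containing one coloured diagram for each bridge is a basis.  In Section~\ref{sec:inc}, we recognize the state sum as the incarnation functor written in path bases, which proves that this functor exists and is locally full and faithful.

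We now compare this with the argument of \cite{Sav26}, the only earlier proof known to us.  There, spanning is proved by rewriting diagrams.  One develops a calculus of crossings and bubbles, derives relations for all the idempotents $\sigma_r$, and removes thin cycles.  One then classifies reduced diagrams, using the connectivity of a flip graph, and reconnects thin arcs until they reach a standard position.  We replace these steps by the three identities of Lemma~\ref{identities} and the induction in Proposition~\ref{coherence}.  Linear independence is proved in \cite{Sav26} through the incarnation functor, whose construction requires Jones--Wenzl projectors, matrix units, dual bases, and a verification of each relation on bimodules.  Here it comes down to a few identities between scalars, and the Temperley--Lieb algebras play no part until the basis theorem has been proved.  We also avoid dividing by the dimensions of standard modules, which appear as denominators in the dual bases of \cite[\S4]{Sav26}.

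We take definitions from \cite{Sav26}, but we assume none of its results.  The statements of Lemmas~\ref{identities} and~\ref{colours} are known from \cite{HS25,Sav26}, and we include their short proofs.  The state sum is an adaptation of Jones' graph planar algebra \cite{Jon00}; see \cite{CEM23} for an oriented version.  Its link with towers of algebras goes back to the path algebras of Ocneanu and Sunder \cite{GHJ89,JP11}.  Walks in a graph are also used to prove faithfulness of diagrammatic functors in \cite{Rey25}.  Comparing morphisms through chosen isomorphisms to a normal form is the method of Mac Lane's coherence theorem \cite{Mac63}; see \cite{CLA23} for a topological account.  What we add is the observation that, after colouring, the basis theorem is a coherence theorem of this kind.

We do not revisit the computation of Grothendieck rings in \cite[\S7]{Sav26}.  It would be interesting to know whether a spanning tree is equally effective for the other towers proposed in that paper, such as the Motzkin algebras.

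%===================================================
\section{The diagrammatic 2-category\label{sec:cat}}
%===================================================

In this section, we recall Savage's presentation, derive three identities from it, and introduce colourings.  Fix a commutative ring $\kk$ and an element $\delta \in \kk$.  Put
\[
    \Delta_{-1} = 0,\qquad \Delta_0 = 1,\qquad \Delta_{n+1} = \delta \Delta_n - \Delta_{n-1},
\]
and assume that $\Delta_n$ is a unit for every $n \in \N$.  In particular, $\delta = \Delta_1$ is a unit.  All 2-categories are $\kk$-linear.  Horizontal composition of 2-morphisms is written $\otimes$, and the other compositions are written as products.  Diagrams are read from bottom to top and from right to left.

%------------------------------------
\subsection{Generators and relations}
%------------------------------------

The 2-category $\Dcat$ of \cite[\S2.1]{Sav26} has objects $X_n$, $n \in \N$, with identity 1-morphisms $1_n$.  Its 1-morphisms are the composable words in
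\[
    \sS_\pm \colon X_n \to X_{n \pm 1}
    \qquad \text{and} \qquad
    \sD_\pm \colon X_n \to X_{n \pm 2}.
\]
These are drawn as thin and thick strands, respectively, pointing up for $+$ and down for $-$.  A region labelled by $X_n$ has \emph{level} $n$, and a diagram with a region of negative level is zero.  The generating 2-morphisms, for $\sZ \in \{\sS,\sD\}$ and at all levels, are
\begin{align*}
    \eta_\sZ &= \dgm{\draw[->] (-0.2,0.2) -- (-0.2,0) arc(180:360:0.2) -- (0.2,0.2);} \colon 1_n \to \sZ_- \sZ_+,
    &
    \eps_\sZ &= \dgm{\draw[->] (-0.2,-0.2) -- (-0.2,0) arc(180:0:0.2) -- (0.2,-0.2);} \colon \sZ_+ \sZ_- \to 1_n,
    &
    \nu &= \dgm{\draw[D] (0,-0.3) -- (0,0); \draw[->] (0,0) -- (-0.25,0.3); \draw[->] (0,0) -- (0.25,0.3);} \colon \sD_+ \to \sS_+ \sS_+,
    \\
    \eta_\sZ^* &= \dgm{\draw[<-] (-0.2,-0.2) -- (-0.2,0) arc(180:0:0.2) -- (0.2,-0.2);} \colon \sZ_- \sZ_+ \to 1_n,
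    &
    \eps_\sZ^* &= \dgm{\draw[<-] (-0.2,0.2) -- (-0.2,0) arc(180:360:0.2) -- (0.2,0.2);} \colon 1_n \to \sZ_+ \sZ_-,
    &
    \nu^* &= \dgm{\draw (-0.25,-0.3) -- (0,0) -- (0.25,-0.3); \draw[D,->] (0,0) -- (0,0.35);} \colon \sS_+ \sS_+ \to \sD_+.
\end{align*}
The cups and caps are drawn for $\sZ = \sS$.  We name some composites:
\begin{equation} \label{composites}
    \begin{aligned}
        \alpha &= (\eta_\sS^* \otimes 1)(1 \otimes \nu)
        = \dgm{\draw[<-] (-0.25,-0.3) -- (0,0); \draw[D] (0.25,-0.3) -- (0,0); \draw[->] (0,0) -- (0,0.35);}
        \colon \sS_- \sD_+ \to \sS_+,
        &\qquad \alpha^* &= (1 \otimes \nu^*)(\eta_\sS \otimes 1),
        \\
        \beta &= (1 \otimes \eps_\sS)(\nu \otimes 1)
        = \dgm{\draw[<-] (0.25,-0.3) -- (0,0); \draw[D] (-0.25,-0.3) -- (0,0); \draw[->] (0,0) -- (0,0.35);}
        \colon \sD_+ \sS_- \to \sS_+,
        & \beta^* &= (\nu^* \otimes 1)(1 \otimes \eps_\sS^*),
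        \\
        \chi &= (\nu^* \otimes 1)(1 \otimes \nu)
        = \dgm{\draw[->] (-0.2,-0.35) -- (-0.2,0) -- (0.2,0) -- (0.2,0.35); \draw[D] (0.2,-0.35) -- (0.2,0); \draw[D,->] (-0.2,0) -- (-0.2,0.35);}
        \colon \sS_+ \sD_+ \to \sD_+ \sS_+,
        & \chi^* &= (1 \otimes \nu^*)(\nu \otimes 1).
    \end{aligned}
\end{equation}
For $z \in \End(1_n)$, let $\Theta(z) = \eps_\sD (1 \otimes z \otimes 1) \eps_\sD^* \in \End(1_{n+2})$ be the clockwise thick circle around $z$.  Put
\[
    \sigma_0 = 1 - \Theta(1),\qquad \sigma_{r+1} = \Theta(\sigma_r),
\]
so that $\sigma_0 = 1$ at levels $0$ and $1$.  The defining relations of $\Dcat$ are
\begin{gather}
    \label{zigzag}
    \begin{gathered}
        (\eps_\sZ \otimes 1)(1 \otimes \eta_\sZ) = 1_{\sZ_+} = (1 \otimes \eta_\sZ^*)(\eps_\sZ^* \otimes 1),
        \\
        (1 \otimes \eps_\sZ)(\eta_\sZ \otimes 1) = 1_{\sZ_-} = (\eta_\sZ^* \otimes 1)(1 \otimes \eps_\sZ^*),
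    \end{gathered}
    \\ \label{cyclic}
    \text{each of $\nu$, $\nu^*$ has the same mate under the adjunctions $(\eta,\eps)$ and $(\eps^*,\eta^*)$},
    \\ \label{retract}
    \alpha^* \alpha = 1,\qquad \beta^* \beta = 1,\qquad \chi^* \chi = 1,\qquad \eta_\sD \eta_\sD^* = 1,
    \\ \label{circles}
    \eta_\sS^* \eta_\sS = \delta,\qquad \eta_\sD^* \eta_\sD = 1,
    \\ \label{topcircle}
    \eta_\sS^* (1 \otimes \sigma_0 \otimes 1) \eta_\sS = \frac{\Delta_{n+1}}{\Delta_n}\, \sigma_0,
    \\ \label{topsaddle}
    (1 \otimes \sigma_0 \otimes 1)\, \eps_\sS^* \eps_\sS\, (1 \otimes \sigma_0 \otimes 1)
    = \sum_{r \in \{0,1\},\ 2r \le n} \frac{\Delta_{n-1}}{\Delta_{n-2r}}\, \sigma_r \otimes 1_{\sS_+} \otimes \sigma_0 \otimes 1_{\sS_-} \otimes \sigma_r.
\end{gather}
Here $n$ is the level of the rightmost region, and $n \ge 1$ in \eqref{topsaddle}.  The mates in \eqref{cyclic} are the two rotations through a half turn.  As usual, \eqref{zigzag} and \eqref{cyclic} imply that isotopic diagrams are equal \cite{CKS00}.

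%----------------------------
\subsection{Three identities}
%----------------------------

The first two identities below are proved as in \cite[\S2.2]{Sav26}.

\begin{lem} \label{identities}
    For $n \in \N$ and $z \in \End(1_n)$, we have
    \begin{gather}
        \label{slide}
        \Theta(z) \otimes 1_{\sD_+} = 1_{\sD_+} \otimes z,
        \\ \label{digons}
        \alpha \alpha^* = 1_{\sS_+},\qquad \beta \beta^* = (1-\sigma_0) \otimes 1_{\sS_+},
        \\ \label{clockwise}
        \eps_\sS \eps_\sS^* = \delta - \frac{\Delta_{n+1}}{\Delta_n}\, \sigma_0 \quad \text{in } \End(1_n).
    \end{gather}
\end{lem}

\begin{proof}
    The left side of \eqref{slide} is $(\eps_\sD \otimes 1)(1_{\sD_+} \otimes z \otimes 1_{\sD_- \sD_+})(\eps_\sD^* \otimes 1)$.  Replace $1_{\sD_- \sD_+}$ by $\eta_\sD \eta_\sD^*$ and straighten the two zigzags.

    The relations $\alpha^* \alpha = 1$ and $\beta^* \beta = 1$, with their rotations, say the following: if two consecutive vertices on a thin strand have their thick legs on the same side, then we may erase the vertices and join the legs.  Hence
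    \[
        \alpha \alpha^*
        = \dgm{\draw[->] (0,-0.55) -- (0,0.55); \draw[D] (0,-0.25) arc(-90:90:0.25);}
        = \dgm{\draw[->] (0,-0.55) -- (0,0.55); \draw[D,->] (0.65,0) arc(0:360:0.22);}
        = 1_{\sS_+} \otimes \eta_\sD^* \eta_\sD,
        \qquad
        \beta \beta^*
        = \dgm{\draw[->] (0,-0.55) -- (0,0.55); \draw[D] (0,-0.25) arc(270:90:0.25);}
        = \dgm{\draw[->] (0,-0.55) -- (0,0.55); \draw[D,->] (-0.65,0) arc(180:-180:0.22);}
        = \Theta(1) \otimes 1_{\sS_+},
    \]
    which gives \eqref{digons}.  Finally, the interchange law gives
    \[
        \eps_\sS (\alpha \alpha^* \otimes 1) \eps_\sS^*
        = (\eta_\sS^* \otimes \eps_\sS)(1 \otimes \nu \nu^* \otimes 1)(\eta_\sS \otimes \eps_\sS^*)
        = \eta_\sS^* (1 \otimes \beta \beta^*) \eta_\sS.
    \]
    Substituting \eqref{digons}, and then using \eqref{circles} and \eqref{topcircle}, we obtain \eqref{clockwise}.
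\end{proof}

%----------------------
\subsection{Colourings}
%----------------------

Let $\Gamma$ be the directed graph whose \emph{nodes} are the pairs $(n,k)$ with $0 \le k \le n$ and $k \equiv n \pmod 2$.  We call $n$ the \emph{level} and $k$ the \emph{depth} of the node.  There are \emph{thin edges} $(n,k) \to (n+1,k \pm 1)$ and \emph{thick edges} $(n,k) \to (n+2,k)$, whenever both ends are nodes; see Figure~\ref{graph}.  For $v = (n,k)$, put
\[
    \Delta_v = \Delta_k,\qquad p_v = \sigma_{(n-k)/2} \in \End(1_n).
\]
Thus $p_{(n,n)} = \sigma_0$ and $p_{(n+2,k)} = \Theta(p_{(n,k)})$.

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}[xscale=1.3,yscale=0.65]
        \draw (0,0) -- (5,5);
        \draw[D] (0,0) -- (4,0) (1,1) -- (5,1) (2,2) -- (4,2) (3,3) -- (5,3);
        \draw[dashed] (1,1) -- (2,0) -- (3,1) -- (4,0) -- (5,1);
        \draw[dashed] (2,2) -- (3,1) -- (4,2) -- (5,1);
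        \draw[dashed] (3,3) -- (4,2) -- (5,3) (4,4) -- (5,3);
        \foreach \x/\y in {0/0,2/0,4/0,1/1,3/1,5/1,2/2,4/2,3/3,5/3,4/4,5/5}
            \node[circle,fill,inner sep=1.3pt] at (\x,\y) {};
        \node[anchor=east] at (0,0) {$\scriptstyle (0,0)$};
        \node[anchor=west] at (5,1) {$\scriptstyle (5,1)$};
        \node[anchor=west] at (5,3) {$\scriptstyle (5,3)$};
        \node[anchor=west] at (5,5) {$\scriptstyle (5,5)$};
    \end{tikzpicture}
    \caption{The graph $\Gamma$ up to level $5$.  All edges point to the right.  The solid edges form the spanning tree of Section~\ref{sec:basis}.\label{graph}}
\end{figure}

\begin{lem} \label{colours}
    \begin{enumerate}
        \item The $p_v$, for $v$ of level $n$, are orthogonal idempotents with sum $1$.
        \item Both $p_v \otimes 1_{\sZ_+} \otimes p_u$ and $p_u \otimes 1_{\sZ_-} \otimes p_v$ vanish unless $u \to v$ is an edge.
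    \end{enumerate}
\end{lem}

\begin{proof}
    (a) Using \eqref{slide} to move $\Theta(z)$ inside the circle of $\Theta(z')$, we get $\Theta(z) \Theta(z') = \Theta(zz')$.  The claim is trivial for $n \le 1$.  If it holds at level $n$, then the $\Theta(p_v)$ are orthogonal idempotents with sum $\Theta(1) = 1 - \sigma_0$.  So it holds at level $n+2$.

    (b) The two expressions are rotations of each other, so it is enough to treat the first.  For $\sZ = \sD$, it equals $p_v \Theta(p_u) \otimes 1_{\sD_+}$ by \eqref{slide}, and (a) applies.  Note also that $\sigma_0 \otimes 1_{\sD_+} = 0$, by \eqref{slide} with $z=1$.

    For $\sZ = \sS$, let $u = (n,k)$ and $v = (n+1,l)$ with $|k-l| \ne 1$, and use induction on $n$.  If $l = n+1$, then $p_v = \sigma_0$ and $k<n$, so $p_u$ factors through $\sD_+ \sD_-$.  The expression therefore vanishes, because
    \[
        \sigma_0 \otimes 1_{\sS_+ \sD_+}
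        \overset{\eqref{retract}}{=} \chi^* (\sigma_0 \otimes 1_{\sD_+} \otimes 1_{\sS_+}) \chi = 0.
    \]
    Otherwise, $v' = (n-1,l)$ is a node and $p_v \sigma_0 = 0$.  Then
    \[
        p_v \otimes 1_{\sS_+} \otimes p_u
        \overset{\eqref{digons}}{=} \beta (p_v \otimes 1_{\sD_+ \sS_-} \otimes p_u) \beta^*
        \overset{\eqref{slide}}{=} \beta (1_{\sD_+} \otimes p_{v'} \otimes 1_{\sS_-} \otimes p_u) \beta^*,
    \]
    which is zero by induction, since $v' \to u$ is not an edge.
\end{proof}

A \emph{walk} in $\Gamma$ is a composable word in edges $e$ and reversed edges $\ov{e}$, written from right to left.  The empty walk at $v$ is denoted $\varnothing_v$.  The \emph{type} of a walk is the 1-morphism obtained by replacing thin and thick edges by $\sS_+$ and $\sD_+$, and their reverses by $\sS_-$ and $\sD_-$.  Let $f$ and $g$ be parallel 1-morphisms, that is, 1-morphisms with the same domain and the same codomain.  A \emph{bridge} from $f$ to $g$ is a pair of walks $\gamma,\gamma' \colon u \to v$ of types $f$ and $g$.  Listing the depths along $\gamma$ and then back along $\gamma'$ identifies the set of bridges with the set $\Lambda_{f,g}$ of \cite{Sav26}.

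A \emph{colouring} of a string diagram assigns to each region a node of the same level, so that the nodes on the two sides of each strand are joined by an edge.  The resulting \emph{coloured diagram} stands for the 2-morphism obtained by placing $p_v$ in each region of colour $v$.  Its \emph{boundary} is the bridge $(\gamma,\gamma')$ formed by the colours along the bottom and the top.  By Lemma~\ref{colours},
\begin{equation} \label{expand}
    \text{every string diagram is the sum of its colourings.}
\end{equation}

Let $1_\gamma$ be the identity diagram coloured by the walk $\gamma$.  The spaces $1_{\gamma'} \Dcat(f,g) 1_\gamma$ form a 2-category whose objects are nodes, whose 1-morphisms are walks, and whose identity 2-morphisms are the $1_\gamma$.  Notation such as $x \colon \gamma \to \gamma'$, and the word \emph{isomorphism}, will refer to this 2-category.

A \emph{triangle} $\tau = (e,e',d)$ consists of thin edges $e \colon u \to t$ and $e' \colon t \to v$ and a thick edge $d \colon u \to v$.  We always use these letters for the parts of a triangle.  Coloured diagrams are the horizontal and vertical composites of the $1_\gamma$ and the coloured generators.  The latter are
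\[
    \eta_e \colon \varnothing_u \to \ov{e} e,\quad
    \eps_e \colon e \ov{e} \to \varnothing_v
    \quad \text{for an edge } e \colon u \to v,
    \qquad
    \nu_\tau \colon d \to e'e
    \quad \text{for a triangle } \tau,
\]
together with $\eta_e^*$, $\eps_e^*$, $\nu_\tau^*$ in the opposite directions.  The zigzag relations \eqref{zigzag} hold for each edge separately, since every region in them meets the boundary.  The colourings of $\alpha$, $\beta$, $\alpha^*$, $\beta^*$ are also indexed by triangles:
\begin{equation} \label{alphabeta}
    \begin{aligned}
        \alpha_\tau &= p_t \otimes \alpha \otimes p_u = (\eta_{e'}^* \otimes 1)(1 \otimes \nu_\tau) \colon \ov{e'} d \to e,
        &\qquad \alpha_\tau^* &= (1 \otimes \nu_\tau^*)(\eta_{e'} \otimes 1),
        \\
        \beta_\tau &= p_v \otimes \beta \otimes p_t = (1 \otimes \eps_e)(\nu_\tau \otimes 1) \colon d \ov{e} \to e',
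        & \beta_\tau^* &= (\nu_\tau^* \otimes 1)(1 \otimes \eps_e^*).
    \end{aligned}
\end{equation}

%=========================================
\section{The path functor\label{sec:path}}
%=========================================

In this section, we represent $\Dcat$ by matrices indexed by walks.  Let $\Pcat$ be the 2-category with the same objects and 1-morphisms as $\Dcat$, in which $\Pcat(f,g)$ is the free $\kk$-module on symbols $E_{\gamma',\gamma}$, one for each bridge $(\gamma,\gamma') \in \Lambda_{f,g}$.  These symbols compose vertically as matrix units.  Their horizontal composition is
\[
    E_{\gamma',\gamma} \otimes E_{\rho',\rho} = E_{\gamma' \rho',\gamma \rho}
\]
if the walks are composable, and is zero otherwise.  We abbreviate $E_{\varnothing_v,\varnothing_v}$ to $E_v$.

Give the unstarred coloured generators the \emph{weight} $1$.  For an edge $e \colon u \to v$ and for a triangle $\tau$, respectively, put
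\begin{equation} \label{weights}
    w(\eta_e^*) = \frac{\Delta_v}{\Delta_u},\quad
    w(\eps_e^*) = \frac{\Delta_u}{\Delta_v},
    \qquad \text{and} \qquad
    w(\nu_\tau^*) = \frac{\Delta_t}{\Delta_u}.
\end{equation}
Since $\Delta_u = \Delta_v$ along a thick edge, all thick cups and caps have weight $1$.  The weight $w(x) \in \kk^\times$ of a coloured diagram $x$, written as a composite of generators, is the product of their weights.

\begin{prop} \label{path}
    There is a 2-functor $\bP \colon \Dcat \to \Pcat$ that fixes objects and 1-morphisms and sends each coloured diagram $x \colon \gamma \to \gamma'$ to $w(x) E_{\gamma',\gamma}$.
\end{prop}

\begin{proof}
    Send each generator to the sum of $w(x) E_{\gamma',\gamma}$ over its colourings $x \colon \gamma \to \gamma'$.  The same formula then holds for every composite of generators.  We check the relations.

    In \eqref{zigzag}--\eqref{retract}, each bridge is the boundary of exactly one colouring of either side.  Indeed, the only region not meeting the boundary is the square in $\chi^* \chi$.  If the right and left regions of that diagram have colours $(n,k)$ and $(n+3,l)$, then the square must have colour $(n+1,l)$, and this is a node because $l \le k+1 \le n+1$.  So we need only compare weights.  The zigzags have weight $1$ or $w(\eta_e^*) w(\eps_e^*) = 1$.  In \eqref{cyclic}, the starred cups and caps contribute $\big( \frac{\Delta_t}{\Delta_u} \frac{\Delta_v}{\Delta_t} \big)^{\pm 1} = 1$.  The four left sides in \eqref{retract} have weights
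    \[
        \frac{\Delta_t}{\Delta_u} \frac{\Delta_v}{\Delta_t},\qquad
        \frac{\Delta_t}{\Delta_u} \frac{\Delta_u}{\Delta_t},\qquad
        \frac{\Delta_l}{\Delta_k} \frac{\Delta_k}{\Delta_l},\qquad
        1,
    \]
    all of which equal $1$.  In a region of depth $k$, the circles in \eqref{circles} evaluate to $(\Delta_{k+1} + \Delta_{k-1})/\Delta_k = \delta$ and to $1$.

    In $\Pcat$, the operation $\Theta$ sends $E_{(n,k)}$ to $E_{(n+2,k)}$.  Hence $\sigma_0 \in \End(1_n)$ is sent to $E_{(n,n)}$, and each $p_v$ is sent to $E_v$.  In other words, placing $p_v$ in a region selects the colourings in which that region has colour $v$.  On the left of \eqref{topcircle}, the inner colour is thus $(n+1,n+1)$, so the outer colour is $(n,n)$ and the weight is $\Delta_{n+1}/\Delta_n$.  On the left of \eqref{topsaddle}, both inner colours are $(n-1,n-1)$, so the outer colour is a node $(n,n-2r)$ with $r \in \{0,1\}$, and the weight is $\Delta_{n-1}/\Delta_{n-2r}$.  Both results agree with the right sides.  So $\bP$ is well defined, and its value on coloured diagrams follows from $\bP(p_v) = E_v$.
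\end{proof}

%=======================================
\section{Basis theorem\label{sec:basis}}
%=======================================

In this section, we show that a coloured diagram is determined, up to a unit, by its boundary.  We then recall the set $\bB(f,g)$ and prove the basis theorem.

%---------------------------
\subsection{A spanning tree}
%---------------------------

The \emph{tree edges} of $\Gamma$ are the thick edges and the thin edges $(n,n) \to (n+1,n+1)$.  Exactly one tree edge ends at each node other than $(0,0)$.  So there is a unique directed walk $T_v$ from $(0,0)$ to $v$ along tree edges.

The remaining edges are the thin edges $t \to (n+1,l)$ with $l \le n-1$.  Taking $u = (n-1,l)$, we see that
\begin{equation} \label{collapse}
    (e,e',d) \mapsto e' \quad \text{is a bijection from triangles to non-tree edges.}
\end{equation}
In a triangle, $d$ is a tree edge, and $e$ starts one level below $e'$.

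\begin{lem} \label{isoms}
    \begin{enumerate}
        \item If $e \colon u \to v$ is a tree edge and $c = \Delta_v/\Delta_u$, then
            \[
                \eta_e^* \eta_e = c\, p_u,\qquad
                \eta_e \eta_e^* = c\, 1_{\ov{e} e},\qquad
                \eps_e \eps_e^* = c^{-1} p_v.
            \]
        \item For every triangle $\tau$, both $\alpha_\tau$ and $\beta_\tau$ are isomorphisms, with inverses $\alpha_\tau^*$ and $\beta_\tau^*$.
    \end{enumerate}
\end{lem}

\begin{proof}
    (a) If $e$ is thick, then $c=1$, and the equations follow from \eqref{circles}, \eqref{retract}, and $\Theta(p_u) = p_v$.  Now let $u = (n,n)$ and $v = (n+1,n+1)$.  The first equation is \eqref{topcircle}.  Multiplying \eqref{topsaddle} at level $n+1$ by $p_v$ gives $\eps_e^* \eps_e = c^{-1} 1_{e \ov{e}}$, and a quarter turn changes this into $1_{\ov{e} e} = c^{-1} \eta_e \eta_e^*$.  Since $e$ is the only edge ending at $v$,
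    \[
        \eps_e \eps_e^* = p_v\, \eps_\sS \eps_\sS^*
        \overset{\eqref{clockwise}}{=} \Big( \delta - \frac{\Delta_{n+2}}{\Delta_{n+1}} \Big) p_v = c^{-1} p_v.
    \]

    (b) This follows from \eqref{retract} and \eqref{digons}, since $p_v \sigma_0 = 0$ when a thick edge ends at $v$.
\end{proof}

%---------------------
\subsection{Coherence}
%---------------------

\begin{prop} \label{coherence}
    If $x$ and $y$ are coloured diagrams with the same boundary, then $x \in \kk^\times y$.
\end{prop}

\begin{proof}
    We first construct an isomorphism $\phi_\gamma \colon \gamma T_u \to T_v$ for every walk $\gamma \colon u \to v$.  We require that
    \begin{equation} \label{multiplicative}
        \phi_{\varnothing_v} = 1_{T_v},\qquad \phi_{\gamma \rho} = \phi_\gamma (1_\gamma \otimes \phi_\rho),
    \end{equation}
    so it suffices to define $\phi$ on edges and their reverses.  For a tree edge $e \colon u \to v$, we have $T_v = e T_u$, and we put
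    \begin{equation} \label{phitree}
        \phi_e = 1_{T_v},\qquad \phi_{\ov{e}} = \eta_e^* \otimes 1_{T_u}.
    \end{equation}
    We treat the other edges by induction on their starting level.  By \eqref{collapse}, such an edge $e'$ comes from a unique triangle $\tau = (e,e',d)$.  We have $T_v = d T_u$, and we put
    \begin{equation} \label{phitriangle}
        \phi_{e'} = \phi_{d \ov{e}}\, (\beta_\tau^* \otimes 1_{T_t}),\qquad
        \phi_{\ov{e'}} = \phi_e\, (\alpha_\tau \otimes 1_{T_u}).
    \end{equation}
    All of these are isomorphisms by Lemma~\ref{isoms}.

    For walks $\gamma,\gamma' \colon u \to v$ and any 2-morphism $x \colon \gamma \to \gamma'$, define
    \[
        [x] = \phi_{\gamma'} (x \otimes 1_{T_u}) \phi_\gamma^{-1} \in \End(T_v).
    \]
    For fixed $\gamma$ and $\gamma'$, the linear map $x \mapsto [x]$ is injective.  Indeed, if $x \otimes 1_e = 0$ for a tree edge $e$ ending at $u$, then closing the strand $e$ on the right gives $x \otimes \eps_e \eps_e^* = 0$, so that $x=0$ by Lemma~\ref{isoms}(a).  We can therefore cancel the edges of $T_u$ from the right, one at a time.

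    By \eqref{multiplicative} and the interchange law,
    \[
        [xy] = [x][y],\qquad
        [x \otimes 1_\rho] = [x],\qquad
        [1_\rho \otimes x] = \phi_\rho (1_\rho \otimes [x]) \phi_\rho^{-1},
    \]
    whenever the composites are defined.  Call $x$ \emph{scalar} if $[x] \in \kk^\times 1_{T_v}$.  Identities are scalar, and the formulas above give two rules:
    \begin{enumerate}[label=(\roman*)]
        \item if two of $x$, $y$, $xy$ are scalar, then so is the third;
        \item $x \otimes 1_\rho$ is scalar if and only if $x$ is, and $1_\rho \otimes x$ is scalar if $x$ is.
    \end{enumerate}

    We claim that all coloured generators are scalar.  By these rules and the first line of \eqref{zigzag}, if $\eta_e$ and $\eta_e^*$ are scalar, then so are $\eps_e$ and $\eps_e^*$.  For a tree edge $e$, \eqref{phitree} gives $[\eta_e^*] = 1$, and then $\eta_e$ is scalar by Lemma~\ref{isoms}(a).  So the four cups and caps of a tree edge are scalar.

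    Now let $\tau = (e,e',d)$ be a triangle.  By induction on the starting level, we may assume that the cups and caps of $e$ are scalar.  The definitions \eqref{phitriangle} say precisely that $[\beta_\tau^*] = 1$ and $[\alpha_\tau] = 1$.  Hence the inverses $\beta_\tau$ and $\alpha_\tau^*$ are scalar too.  Applying (i) and (ii) to
    \[
        \beta_\tau = (1 \otimes \eps_e)(\nu_\tau \otimes 1)
        \qquad \text{and} \qquad
        \beta_\tau^* = (\nu_\tau^* \otimes 1)(1 \otimes \eps_e^*),
    \]
    we find that $\nu_\tau$ and $\nu_\tau^*$ are scalar.  Applying them next to
    \[
        \alpha_\tau = (\eta_{e'}^* \otimes 1)(1 \otimes \nu_\tau)
        \qquad \text{and} \qquad
        \alpha_\tau^* = (1 \otimes \nu_\tau^*)(\eta_{e'} \otimes 1),
    \]
    we find that $\eta_{e'}^*$ and $\eta_{e'}$ are scalar, and hence so are $\eps_{e'}$ and $\eps_{e'}^*$.  By \eqref{collapse}, this induction reaches every edge and every triangle, which proves the claim.

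    By (i) and (ii), every coloured diagram is therefore scalar.  So $[x] \in \kk^\times [y]$ for $x$ and $y$ as in the statement, and injectivity gives $x \in \kk^\times y$.
\end{proof}

%----------------------------
\subsection{Reduced diagrams}
%----------------------------

It remains to produce a coloured diagram for each bridge.  We use the diagrams of \cite[Def.~6.10]{Sav26}.

Fix $b \in \Lambda_{f,g}$, and mark the endpoints of $f$ and $g$ on the bottom and top of a rectangle.  They divide its boundary into intervals, which are coloured by $b$.  Travel clockwise around the boundary, starting from an interval of least depth.  Regard each thin endpoint as an opening or a closing bracket, according to whether the depth rises or falls there.  Joining matching brackets by disjoint arcs gives the \emph{scaffold} of $b$, which cuts the rectangle into discs that we call \emph{faces}.  On either side of an arc, the intervals at its two ends have equal depth.  Since thick endpoints do not change the depth,
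\begin{equation} \label{faces}
    \text{all the intervals belonging to one face have the same depth.}
\end{equation}
A \emph{reduced diagram for $b$} is a string diagram from $f$ to $g$ such that
\begin{itemize}
    \item its thin strands, without their orientations, form the scaffold of $b$;
    \item along each arc of the scaffold, the thick legs alternate between the two sides;
    \item it contains no thick circles.
\end{itemize}

\begin{lem} \label{reduced}
    Every bridge $b$ has a reduced diagram.  Every reduced diagram for $b$ has a unique colouring with boundary $b$.
\end{lem}

\begin{proof}
    Orientations can be read off from the levels of the regions, so we keep track of levels only.  The levels on the two sides of a thin strand form a pair $\{j,j+1\}$.  At a trivalent vertex, the level on the side of the thick leg jumps over the other one, so that $j$ changes by $\pm 1$.  Two consecutive legs lie on the same side exactly when the second jump undoes the first.  Thus the legs along an arc alternate if and only if $j$ is monotone along it.

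    To construct a reduced diagram, place on each arc of the scaffold the vertices that move the pair of levels at one end monotonically to the pair at the other end.  The levels arrive on the correct sides, since jumps preserve parity and, by \eqref{faces}, the two ends of a side have levels of equal parity.  Around each face, the level now rises or falls by $2$ at each loose thick end, and returns to its initial value.  As long as loose ends remain in the face, some rise is adjacent to a fall.  Join these two ends by a thick arc, and repeat.

    Now take any reduced diagram for $b$.  Depth is constant across thick strands, so a colouring with boundary $b$ must give every region in a face the depth $k$ provided by \eqref{faces}.  These depths differ by $1$ across thin strands.  We need only check that $(n,k)$ is a node for each level $n$ occurring in the face.  The thick strands in the face are disjoint chords.  So each of its regions meets either an interval or a side of an arc.  In the first case $(n,k)$ is a colour in $b$.  In the second case, by monotonicity, $n$ lies between the levels of two intervals of depth $k$ and has the same parity as they do.  Hence $(n,k)$ is again a node.
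\end{proof}

For each bridge $b$, choose a reduced diagram, and let $D_b(f,g)$ be its colouring with boundary $b$.  Savage's set is
\[
    \bB(f,g) = \{ D_b(f,g) : b \in \Lambda_{f,g} \}.
\]

\begin{theo}[Basis Theorem] \label{basis}
    Let $f$ and $g$ be parallel 1-morphisms in $\Dcat$.  For each $b \in \Lambda_{f,g}$, let $x_b$ be any coloured diagram with boundary $b$.  Then the $x_b$ form a $\kk$-basis of $\Dcat(f,g)$.  In particular, $\bB(f,g)$ is a basis, and $\bP \colon \Dcat \to \Pcat$ is an isomorphism of 2-categories.
\end{theo}

\begin{proof}
    The $x_b$ span by \eqref{expand} and Proposition~\ref{coherence}.  By Proposition~\ref{path}, their images under $\bP$ form a basis of $\Pcat(f,g)$, so they are linearly independent.  By Lemma~\ref{reduced}, we may take $x_b = D_b(f,g)$.
\end{proof}

%===============================================
\section{The incarnation functor\label{sec:inc}}
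%===============================================

In this final section, we deduce the consequences of Theorem~\ref{basis} for bimodules.  No further relations of $\Dcat$ have to be checked.

%----------------------
\subsection{Path bases}
%----------------------

Consider the Temperley--Lieb category over $\kk$, with generating object $V$, cup $\cup$, cap $\cap$, and loop value $\delta$.  The algebra $\TL_n = \End(V^{\otimes n})$ embeds in $\TL_{n+1}$ by adding a strand on the left.  Let $\tr$ be the operation of closing the leftmost strand, and let $h = ({\cup} \circ {\cap}) \otimes 1 \in \TL_{n+2}$.

In the additive Karoubi envelope, let $V_k$ be the image of the Jones--Wenzl projector on $k$ strands, and let $V_{-1}=0$.  We use the standard facts
\begin{equation} \label{JW}
    \Hom(V_k,V_l) = \delta_{k,l}\, \kk,\qquad
    V \otimes V_k \cong V_{k+1} \oplus V_{k-1},\qquad
    \tr^k(1_{V_k}) = \Delta_k.
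\end{equation}
They follow from Wenzl's recursion \cite{Wen87,KL94}, which needs only the invertibility of the $\Delta_n$.  For a node $v = (n,k)$, we write $V_v = V_k$.  A choice of decompositions in \eqref{JW} gives an inclusion $\iota_e \colon V_v \to V \otimes V_u$ and a projection $\pi_e \colon V \otimes V_u \to V_v$ for each thin edge $e \colon u \to v$.

\begin{lem} \label{normalize}
    For thin edges $e \colon u \to v$ and $e_1 \colon u_1 \to v$, we have $\tr(\iota_e \pi_{e_1}) = \delta_{e,e_1} \Delta_v/\Delta_u$.  Moreover, the decompositions can be chosen so that
    \begin{equation} \label{gauge}
        ({\cap} \otimes 1)(1 \otimes \iota_e) \iota_{e'} = 1
        \qquad \text{and} \qquad
        \pi_{e'} (1 \otimes \pi_e)({\cup} \otimes 1) = \Delta_t/\Delta_u
    \end{equation}
    for every triangle $(e,e',d)$.  For all other composable thin edges $e$ and $e'$, both left sides are zero.
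\end{lem}

\begin{proof}
    By \eqref{JW}, each expression is a scalar, and it is zero when the depths of its source and target differ.  Closing the remaining strands gives $\tr(\iota_e \pi_e) \Delta_u = \Delta_v$.  Now fix $e \colon u \to t$, and sum the product of the two left sides in \eqref{gauge} over the thin edges $e'$ starting at $t$.  The sum is $\tr(\iota_e \pi_e) = \Delta_t/\Delta_u$, and only the edge completing a triangle contributes.  So, for a triangle, the two left sides are units with product $\Delta_t/\Delta_u$.  By \eqref{collapse}, we can rescale $\iota_{e'}$ and $\pi_{e'}$ by mutually inverse units, level by level, to make the first one equal to $1$.
\end{proof}

A \emph{path to $u$} is a directed walk along thin edges from $(0,0)$ to $u$.  For a path $q$ to a node $u$ of level $n$, define $\iota_q \colon V_u \to V^{\otimes n}$ and $\pi_q \colon V^{\otimes n} \to V_u$ by
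\[
    \iota_{eq} = (1 \otimes \iota_q) \iota_e,\qquad \pi_{eq} = \pi_e (1 \otimes \pi_q),
\]
starting from the identity for the empty path.  These maps decompose $V^{\otimes n}$ as a direct sum.  By \eqref{JW}, $\Hom(V^{\otimes n},V^{\otimes m})$ therefore has the basis $\iota_s \pi_q$, where $s$ and $q$ are paths of lengths $m$ and $n$ ending at the same depth.  For $m=n$, these are the usual matrix units.  They give
\begin{equation} \label{split}
    \TL_n \cong \prod_{u \text{ of level } n} \End_\kk(L_u),
\end{equation}
where $L_u$ is the free $\kk$-module on the nonempty set of paths to $u$.

%-------------------------------------
\subsection{Fullness and faithfulness}
%-------------------------------------

Let $\Bcat$ be the bicategory of the $\kk$-algebras $\TL_n$, their bimodules, and bimodule maps.  By a 2-functor to $\Bcat$, we mean a pseudofunctor.  The next result recovers \cite[\S5.1 and Th.~6.20]{Sav26}.

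\begin{theo} \label{incarnation}
    There is a 2-functor $\bF \colon \Dcat \to \Bcat$ given on objects and 1-morphisms by
    \[
        X_n \mapsto \TL_n,\quad
        \sS_+ 1_n \mapsto \TL_{n+1},\quad
        1_n \sS_- \mapsto \TL_{n+1},\quad
        \sD_+ 1_n \mapsto \TL_{n+2} h,\quad
        1_n \sD_- \mapsto h \TL_{n+2}.
    \]
    It sends $\eps_\sS$ and $\eps_\sD$ to multiplication, sends $\eta_\sS$ and $\nu$ to the inclusions, and satisfies
    \[
        \bF(\eta_\sD)(x) = \delta^{-1} h x,\qquad
        \bF(\eta_\sS^*) = \tr,\qquad
        \bF(\eta_\sD^*) = \tr^2,\qquad
        \bF(\nu^*)(x) = x h.
    \]
    This 2-functor is locally full and faithful.
\end{theo}

Here the images of $\sS_- \sS_+ 1_n$, $\sS_+ \sS_+ 1_n$, and $\sD_- \sD_+ 1_n$ are identified, by multiplication, with $\TL_{n+1}$, $\TL_{n+2}$, and $h \TL_{n+2} h$.  The counit of an adjunction determines its unit, so the images of $\eps_\sS^*$ and $\eps_\sD^*$ are forced.  Thus $\bF$ is Savage's incarnation functor.

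\begin{proof}
    We first define $\bG \colon \Pcat \to \Bcat$.  Put
    \[
        \bG(f) = \bigoplus_{\gamma \colon u \to v \text{ of type } f} L_v \otimes_\kk L_u^\vee.
    \]
    This bimodule has a basis of triples $(s,\gamma,q)$, where $s$ is a path to $v$ and $q$ is a path to $u$.  Let $E_{\gamma',\gamma}$ send $(s,\gamma,q)$ to $(s,\gamma',q)$ and annihilate the other summands.  By \eqref{split}, the maps
    \[
        (s,\gamma,q) \otimes (s_1,\rho,q_1) \mapsto \delta_{q,s_1} (s,\gamma \rho,q_1)
        \qquad \text{and} \qquad
        (s,\varnothing_u,q) \mapsto \iota_s \pi_q
    \]
    are isomorphisms $\bG(f) \otimes_{\TL_n} \bG(g) \cong \bG(fg)$ and $\bG(1_n) \cong \TL_n$, and they make $\bG$ a 2-functor.  Also by \eqref{split}, the bimodules $L_v \otimes L_u^\vee$ have endomorphism ring $\kk$, and there are no nonzero maps between distinct ones.  So $\bG$ is locally full and faithful.  By Theorem~\ref{basis}, so is $\bF := \bG \bP$.

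    It remains to compute $\bF$ on generators.  For a thin edge $e$ and a thick edge $d$, make the identifications
    \begin{align*}
        (s,e,q) &= \iota_s \pi_{eq}, & (s,d,q) &= \iota_s ({\cap} \otimes \pi_q),
        \\
        (q,\ov{e},s) &= \iota_{eq} \pi_s, & (q,\ov{d},s) &= \delta^{-1} ({\cup} \otimes \iota_q) \pi_s.
    \end{align*}
    These respect the two actions, and they give bases of the four stated bimodules.  For $\sD_+$, this is because composing with the split epimorphism ${\cap} \otimes 1$ identifies $\Hom(V^{\otimes n},V^{\otimes (n+2)})$ with $\TL_{n+2} h$.  The case of $\sD_-$ is symmetric.  In these bases, the stated maps are computed by the following identities, which hold by the definitions and Lemma~\ref{normalize}:
    \begin{align*}
        \eps_\sS,\ \eps_\sD &: &
        \pi_{eq} \iota_{e_1 q} &= \delta_{e,e_1}, &
        \delta^{-1} ({\cap} \otimes \pi_q)({\cup} \otimes \iota_q) &= 1,
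        \\
        \eta_\sS,\ \eta_\sS^* &: &
        1 \otimes \iota_q \pi_{q_1} &= \textstyle\sum_e \iota_{eq} \pi_{e q_1}, &
        \tr(\iota_{eq} \pi_{e_1 q_1}) &= \delta_{e,e_1} w(\eta_e^*)\, \iota_q \pi_{q_1},
        \\
        \eta_\sD,\ \eta_\sD^* &: &
        h\, \iota_q \pi_{q_1} &= ({\cup} \otimes \iota_q)({\cap} \otimes \pi_{q_1}), &
        \tr^2(\delta^{-1} h\, \iota_q \pi_{q_1}) &= \iota_q \pi_{q_1},
        \\
        \nu,\ \nu^* &: &
        {\cap} \otimes \pi_q &= \textstyle\sum_{(e,e',d)} \pi_{e'eq}, &
        \pi_{e'eq}\, h &= w(\nu_\tau^*) ({\cap} \otimes \pi_q).
    \end{align*}
    The sums run over the thin edges, respectively the triangles, starting at the end of $q$.  In the last identity, the right side is read as zero unless $e$ and $e'$ belong to a triangle $\tau = (e,e',d)$.  In every case the matrix entries are the weights \eqref{weights}.  Hence the stated maps are the images of the generators under $\bG \bP$.
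\end{proof}

Finally, we obtain the description of the additive Karoubi envelope $\Kar(\Dcat)$; compare \cite[Prop.~7.11]{Sav26}.

\begin{cor}
    The 2-functor $\bF$ induces an equivalence from $\Kar(\Dcat)$ to the sub-bicategory of $\Bcat$ consisting of the bimodules that are finitely generated and projective over $\kk$.  When $\kk$ is a field, these are all the finite-dimensional bimodules.
\end{cor}

\begin{proof}
    By \eqref{split}, these bimodules are exactly the direct summands of finite direct sums of the $L_v \otimes L_u^\vee$.  Since $\Gamma$ is connected, each $L_v \otimes L_u^\vee$ is a summand of some $\bF(f)$.  Now apply Theorem~\ref{incarnation}.
\end{proof}

%===========
% References
%===========

\begin{thebibliography}{CEM23}

\bibitem[CEM23]{CEM23}
D.~Copeland and C.~Edie-Michell.
Cell systems for $\overline{\operatorname{Rep}(U_q(\mathfrak{sl}_N))}$ module categories.
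arXiv:2301.13172.

\bibitem[CKS00]{CKS00}
J.~R.~B. Cockett, J.~Koslowski, and R.~A.~G. Seely.
Introduction to linear bicategories.
\emph{Math. Structures Comput. Sci.}, 10:165--203, 2000.

\bibitem[CLA23]{CLA23}
P.-L. Curien and G.~Laplante-Anfossi.
Topological proofs of categorical coherence.
arXiv:2302.07391.

\bibitem[GHJ89]{GHJ89}
F.~M. Goodman, P.~de~la Harpe, and V.~F.~R. Jones.
\emph{Coxeter graphs and towers of algebras}.
MSRI Publications 14, Springer, 1989.

\bibitem[HS25]{HS25}
M.~Harper and P.~Samuelson.
The Temperley--Lieb tower and the Weyl algebra.
arXiv:2401.02545.

\bibitem[Jon83]{Jon83}
V.~F.~R. Jones.
Index for subfactors.
\emph{Invent. Math.}, 72:1--25, 1983.

\bibitem[Jon00]{Jon00}
V.~F.~R. Jones.
The planar algebra of a bipartite graph.
In \emph{Knots in Hellas '98}, pages 94--117. World Scientific, 2000.

\bibitem[JP11]{JP11}
V.~F.~R. Jones and D.~Penneys.
The embedding theorem for finite depth subfactor planar algebras.
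\emph{Quantum Topol.}, 2:301--337, 2011.
arXiv:1007.3173.

\bibitem[Kho14]{Kho14}
M.~Khovanov.
Heisenberg algebra and a graphical calculus.
\emph{Fund. Math.}, 225:169--210, 2014.

\bibitem[KL94]{KL94}
L.~H. Kauffman and S.~L. Lins.
\emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}.
Annals of Mathematics Studies 134, Princeton University Press, 1994.

\bibitem[Mac63]{Mac63}
S.~Mac Lane.
Natural associativity and commutativity.
\emph{Rice Univ. Studies}, 49(4):28--46, 1963.

\bibitem[Rey25]{Rey25}
R.~Reynolds.
Diagrammatic categories which arise from representation graphs.
arXiv:2502.05005.

\bibitem[Sav26]{Sav26}
A.~Savage.
A graphical calculus for induction and restriction on Temperley--Lieb modules.
arXiv:2606.23340.

\bibitem[TL71]{TL71}
H.~N.~V. Temperley and E.~H. Lieb.
Relations between the `percolation' and `colouring' problem and other graph-theoretical problems associated with regular planar lattices: some exact results for the `percolation' problem.
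\emph{Proc. Roy. Soc. London Ser. A}, 322:251--280, 1971.

\bibitem[Wen87]{Wen87}
H.~Wenzl.
On sequences of projections.
\emph{C. R. Math. Rep. Acad. Sci. Canada}, 9:5--9, 1987.

\end{thebibliography}

\end{document}
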